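\documentclass[final]{siamltex}
\usepackage{amsfonts, amsmath}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Bistability of the Thermohaline Circulation in the Three Dimensional Boussinesq Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ocean basin forced at its surface by heat and fresh water is studied. Stommel's box model predicts that one forcing can support two regimes of circulation. We prove this for the three dimensional rotating Navier-Stokes-Boussinesq equations with mixed boundary conditions, at large Prandtl number. For a class of shallow basins, a range of large Rayleigh numbers and an open set of forcings, an exponentially stable collapsed state coexists with a strong, thermally driven regime which attracts an open set of initial data. The result covers all Leray-Hopf solutions and implies hysteresis. In a basin of any shape and depth whose first sloshing eigenvalue is simple, an open set of forcings has at least three steady states at every large Rayleigh number outside a discrete set.
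\end{abstract}

\section{Introduction}
We study the equations of a viscous rotating fluid whose density depends on temperature and salinity. At the surface, the temperature is restored toward a given profile, while the flux of salt is prescribed. These are the \emph{mixed boundary conditions} of oceanography. Our purpose is to prove that the full equations, with no truncation and no closure, can have two different long term behaviors under one and the same forcing.

The question goes back to Stommel \cite{stommel}, who found two stable regimes in a model made of two boxes. Multiple equilibria were later computed in an ocean circulation model by Bryan \cite{bryan}, and in the two dimensional Boussinesq equations by Thual and McWilliams \cite{tm}, Quon and Ghil \cite{qg}, and Dijkstra and Molemaker \cite{dm}. Cessi and Young \cite{cy} explained them through a formal expansion in the aspect ratio. They are now the basis for the concern that the Atlantic overturning circulation has a tipping point; see \cite{weijer, vwd, lester}.

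Rigorous results are much more limited. Box models can be analyzed directly, eg. \cite{cessi, noory}. Ma and Wang \cite{mw}, and \"Ozer and \c{S}eng\"ul \cite{os}, prove bifurcation theorems for a layer in which temperature and salinity are both fixed on the top and on the bottom, so that the imposed gradients are vertical and Stommel's mechanism is absent. The closest work is that of Saporta-Katz, Titi, Gildor and Rom-Kedar \cite{stgr}. They treat a three dimensional model in which the velocity is a combination of prescribed modes. They prove that bistability is impossible at small Rayleigh number, and they observe it numerically at large Rayleigh number. To our knowledge, Stommel's bistability has not been proved for the Boussinesq or the primitive equations.

The mechanism is the salt advection feedback. Heating makes the water at low latitudes light, and evaporation makes it heavy. A strong circulation removes the salinity contrast and leaves the thermal forcing in control, which keeps the circulation strong. A weak circulation lets the salinity contrast build up until it cancels the thermal one, which keeps the circulation weak. The mathematical difficulty is that the strong flow is far from any known solution, and may be turbulent.

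Our approach is to treat the equations as a fast-slow system without determining the flow. The buoyancy is the fast variable: we show that every solution nearly erases it in a short time. Temperature and salinity are then almost equal, and by comparing their balance laws we can eliminate the unknown velocity. What remains is an inequality for one slow scalar, the variance of the salinity. This scalar must decrease unless it is close to one of two values, and these values correspond to the two regimes.

Section \ref{back} describes the model and its motionless equilibrium. Section \ref{pf} states and proves the results. Section \ref{bif} gives examples and the resulting bifurcation picture, and Section \ref{dir} discusses what remains open.

\section{Background}\label{back}

\subsection{Stommel's Original Concept}
Let $T$ and $S$ be the differences in temperature and salinity between a warm box and a cold box. With the exchange law used by Cessi \cite{cessi}, Stommel's model reads
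$$\dot T=\Gamma(T^*-T)-qT,\qquad \dot S=F-qS,\qquad q=\mu+R^2(T-S)^2 .$$
Here $\mu$ represents diffusion, and the second term of $q$ represents the currents. If $T^*=1+\mu/\Gamma$ and $F=\mu$, then $T=S=1$ is a stable equilibrium with no currents. For large $R$ there is another equilibrium, in which $q$ is large and both $T$ and $S$ are small. We will recover this picture. The box model itself is not used in the proofs.

\subsection{The Boussinesq Model}
\subsubsection{The basin and the state variables}
Points are written $(x,z)$, with $x\in\mathbb R^2$. A \emph{basin} is a bounded Lipschitz domain $\Omega\subset\mathbb R^3$ whose boundary consists of a wall $W$ of positive area and of horizontal pieces. One of these pieces is the surface $\Sigma$, a connected, relatively open subset of $\partial\Omega$ in the plane $z=0$, with the fluid below it. Let $\eps=|\Omega|/|\Sigma|$ be the mean depth. The velocity $u=(v,w)$, the temperature $T$ and the salinity $S$ satisfy
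\begin{equation}\label{model}
\begin{aligned}
&P^{-1}(u_t+u\cdot\nabla u)+f\,e_3\times u+\nabla p=\Delta u+\lambda(T-S)e_3,\qquad \dv u=0,\\
&T_t+u\cdot\nabla T=\Delta T,\qquad S_t+u\cdot\nabla S=\Delta S .
\end{aligned}
\end{equation}
The constant $P$ is the Prandtl number, and $f=f(x)$ is a bounded Coriolis parameter. Heat and salt have the same diffusivity, as is usual for eddy diffusion. We call $R=\lambda\eps^4$ the Rayleigh number. The velocity vanishes on $W$, and the horizontal pieces are stress free: $w=0$ and $v_z=0$.

\subsubsection{The surface forcing}
Fix $\Gamma>0$. We impose
\begin{equation}\label{bc}
T_z=\eps\Gamma(T^*-T),\qquad S_z=\eps F\qquad\text{on }\Sigma,
\end{equation}
and there is no flux through the rest of the boundary. A \emph{forcing} is a pair $(T^*,F)$ of functions in $L^2(\Sigma)$ with mean zero. The total salt is conserved, and we normalize it to be zero.

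All integrals will be averages. We write $\ip{\cdot}$, $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the mean, the inner product and the $L^2$ norm over $\Omega$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and the norm of traces over $\Sigma$.

\subsubsection{Weak solutions}
Let $V$ be the space of divergence free $H^1$ fields which are tangent to $\partial\Omega$ and vanish on $W$. For $\phi\in V$ and $\psi\in H^1(\Omega)$, the equations are
\begin{align}
P^{-1}\ip{u_t+u\cdot\nabla u,\phi}+\ip{f e_3\times u,\phi}+\ip{\nabla u,\nabla\phi}&=\lambda\ip{T-S,\phi_3},\label{wu}\\
\ip{T_t+u\cdot\nabla T,\psi}+\ip{\nabla T,\nabla\psi}&=\Gamma(T^*-T,\psi),\label{wT}\\
\ip{S_t+u\cdot\nabla S,\psi}+\ip{\nabla S,\nabla\psi}&=(F,\psi).\label{wS}
\end{align}
A \emph{weak solution} is a solution of these in which $u\in L^2_{loc}(V)$ is weakly continuous in $L^2$, $T,S\in L^2_{loc}(H^1)$, $T_t,S_t\in L^2_{loc}((H^1)')$, and
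\begin{equation}\label{ei}
\frac{\|u(t)\|^2}{2P}+\int_{t_0}^t\|\nabla u\|^2\le\frac{\|u(t_0)\|^2}{2P}+\lambda\int_{t_0}^t\ip{w,T-S}\qquad(t\ge t_0)
\end{equation}
for $t_0=0$ and for almost every $t_0>0$. We call such $t_0$ \emph{admissible}. The Leray-Hopf construction \cite{temam} gives a global weak solution when $u(0)$ has finite energy and the forcing, $T(0)$ and $S(0)$ are bounded. Indeed $T$ and $S$ then stay locally bounded in time, so that $uT$ and $uS$ are square integrable. Uniqueness is not known and will not be needed. Every steady state in $H^1$ is a weak solution.

The buoyancy $T-S$ obeys the same equation as $T$, with the surface flux
$$J=\Gamma(T^*-T)-F .$$
Taking $\psi=z$, which vanishes on $\Sigma$, gives
\begin{equation}\label{py}
\frac{d}{dt}\ip{z,T-S}=\ip{w,T-S}-\ip{T_z-S_z}.
\end{equation}
The use of \eqref{py} to bound the viscous dissipation is due to Paparella and Young \cite{py}.

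\subsection{The Motionless Equilibrium}
The sloshing eigenvalues $0=m_0<m_1\le m_2\le\cdots$ of the basin are defined by
$$\ip{\nabla H,\nabla\psi}=m\,(H,\psi)\qquad\text{for all }\psi\in H^1(\Omega).$$
Suppose that $m_1$ is simple. Let $H$ be its eigenfunction, with trace $h$ on $\Sigma$ and $|h|=1$. By the variational principle,
\begin{equation}\label{stek}
\|\nabla\psi\|^2\ge m_1|\psi|^2\qquad\text{if }(\psi,1)=0,
\end{equation}
with equality only for multiples of $H$. The \emph{forcing of level $s$} is
\begin{equation}\label{level}
T^*=\left(1+\frac{m_1}{\Gamma}\right)h,\qquad F=s\,m_1h .
\end{equation}
Thus $h>0$ marks the warm and salty side of the basin, and $s$ measures the strength of the fresh water forcing. At level $1$, the \emph{rest state}
$$u=0,\qquad T=H,\qquad S=H-\ip H$$
is a steady state for all $P$, $R$ and $f$. Such compensated states are familiar, see eg. \cite{tm, gm}. The idea that density driven mixing brings temperature and salinity into compensation is also known from the nonlinear diffusion models of Ferrari and Young \cite{fy}.

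\section{Statements and Proofs of the Main Results and their Corollaries}\label{pf}
\subsection{The Main Results}
We collect the hypotheses in two definitions.

\begin{definition}\textbf{The Parameter Condition.}
The parameters satisfy the $\delta$-condition if
$$P\ge\delta^{-1}\qquad\text{and}\qquad R\ge\delta^{-1}\left(1+\eps^2\|f\|_\infty\right)^2 .$$
\end{definition}

The quantity $\eps^2\|f\|_\infty$ is the inverse Ekman number.

\begin{definition}\label{shallow}\textbf{The Shallow Basin Condition.}
The basin is $\Omega=M\times(-\eps,0)$ and the wall is $W=\partial M\times[-\eps,0]$. Here $M$ is a bounded Lipschitz domain in the plane, with Neumann eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\cdots$, such that
\begin{enumerate}
\item $\mu_1<\mu_2$, and the eigenfunction $h$ of $\mu_1$, normalized by $|h|=1$, is Lipschitz;
\item $h$ and $-h$ have different distributions on $M$.
\end{enumerate}
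\end{definition}

A circular sector of opening at most $60^\circ$ is an example; see Section \ref{bif}. Separation of variables gives
\begin{equation}\label{sep}
H=h(x)\frac{\cosh(\sqrt{\mu_1}(z+\eps))}{\cosh(\sqrt{\mu_1}\,\eps)},\qquad m_j=\frac{\sqrt{\mu_j}\tanh(\eps\sqrt{\mu_j})}{\eps}.
\end{equation}
So the two uses of $h$ agree, $\ip H=0$, and $m_1\to\mu_1$ as $\eps\to0$. We measure the size of a state by
$$\cE=\frac{\|u\|^2}{P\lambda}+\|T\|^2+\|S\|^2 .$$

\begin{theorem}\label{main}\textbf{Main result.}
Let $M$ be as in Definition \ref{shallow}, and let $\Gamma>0$, $B\ge1$ and $0<\eta<1/4$. There is $\delta\in(0,\eta)$ such that the following statements hold whenever $\eps\le\delta$ and the $\delta$-condition is satisfied.
\begin{enumerate}
\item \textbf{The strong regime.} Let $0\le s\le1$, and let the forcing be within $\delta$ of level $s$ in $L^2(\Sigma)$. Every weak solution with $\cE(0)\le B$ and $\|S(0)\|\le1-\eta$ satisfies $\|S(t)\|\le1-\eta/2$ for all $t\ge0$, and
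\begin{equation}\label{on}
\limsup_{t\to\infty}\big(\|T(t)\|+\|S(t)\|\big)\le\eta .
\end{equation}
At least one steady state satisfies \eqref{on}.
\item \textbf{Global attraction.} If moreover $s\le1-\eta$, then every weak solution satisfies \eqref{on}.
\item \textbf{The collapsed regime.} Suppose that $R\eps\le\delta$. Then every forcing in some neighborhood of level $1$ has at least three steady states, and one of them has $\|S\|\ge1-\eta$ and is exponentially stable in $L^2$ in the class of weak solutions. At level $1$ this is the rest state. At levels slightly above $1$ it satisfies $\ip{w,H}<0$, that is, the water sinks on the warm side.
\end{enumerate}
\end{theorem}

Parts 1 and 3 hold together near level $1$ when
\begin{equation}\label{window}
P\ge\delta^{-1},\qquad \delta^{-1}(1+\eps^2\|f\|_\infty)^2\le R\le\delta/\eps .
\end{equation}
For any fixed Ekman number, this range is nonempty once the basin is shallow enough. Multiple steady states do not require a shallow basin, nor an upper bound on $R$:

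\begin{theorem}\label{steady}\textbf{Steady states in a general basin.}
Let $\Omega$ be a basin in which $m_1$ is simple, and let $\Gamma>0$ and $0<\eta<\|\nabla H\|/2$. There is $\delta>0$ such that, under the $\delta$-condition:
\begin{enumerate}
\item Each level $s\in[0,1]$ has a steady state with $\|\nabla T\|+\|\nabla S\|<\eta$. In particular, level $1$ has at least two steady states.
\item If $R$ lies outside a discrete set, which depends only on $\Omega$, $W$, $\Gamma$ and $f$, then all forcings in some neighborhood of level $1$ have at least three steady states.
\end{enumerate}
\end{theorem}

Two corollaries of Theorem \ref{main} give its physical meaning. The first says that in the strong regime the currents are fast, and that they carry buoyancy from the warm side to the cold side.

\begin{corollary}\label{transport}
Suppose that a solution in part 1 or part 2 satisfies \eqref{on}. Then
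$$\limsup_{t\to\infty}\left|\frac1t\int_0^t\ip{T-S,-v\cdot\nabla h}-\big(\Gamma+(1-s)\mu_1\big)\right|\le C\eta ,$$
where $C$ depends only on $M$ and $\Gamma$. For small $\eta$, the time average of $\|v\|$ is therefore eventually at least $1/(C'\eta)$, with $C'=C'(M,\Gamma)$.
\end{corollary}

\begin{corollary}\label{hyst}
Assume \eqref{window}, with $B$ large enough in terms of $M$ and $\Gamma$. Start from the stable rest state at level $1$, lower the level to some $s\in[0,1-\eta]$ for a sufficiently long time, and then restore level $1$. The solution does not return to the rest state, but satisfies \eqref{on}.
\end{corollary}

We prove Theorem \ref{steady} first, since it shows the main idea in its simplest form.

\subsection{Steady States}
Let $\cV=V\times H^1\times\{S\in H^1:\ip S=0\}$, and let $\cH$ be its closure in the norm given by $\|X\|_\cH^2=P^{-1}\|u\|^2+\|T\|^2+\|S\|^2$, where $X=(u,T,S)$. Equations \eqref{wu}--\eqref{wS} have the form
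$$X_t+\mathcal AX-\lambda\,\mathcal CX+\mathcal B(X,X)=G\qquad\text{in }\cV'.$$
The operator $\mathcal A$ contains the diffusion, Coriolis and restoring terms, and it is coercive on $\cV$. The operator $\mathcal C$ is the buoyancy force, and $G$ is the forcing. The advection term satisfies $\ip{\mathcal B(X,Y),Y}=0$ and $\|\mathcal B(X,Y)\|_{\cV'}\le C\|X\|_{L^4}\|Y\|_{L^4}$. The linearization at a steady state $X_*$ is
$$L=\mathcal A-\lambda\,\mathcal C+\mathcal B(X_*,\cdot)+\mathcal B(\cdot,X_*).$$
We call $X_*$ nondegenerate if $L$ is injective.

\begin{lemma}\label{degree}\textbf{Degree.}
Let $\nu(X)$ be either $\|S\|$ or $\|\nabla S\|$, and let $\rho>0$. Suppose that a forcing is joined to a forcing with $F=0$ by a continuous path, along which no steady state has $\nu=\rho$. Then it has a steady state with $\nu<\rho$. If it also has a nondegenerate steady state with $\nu>\rho$, then it and all nearby forcings have at least three steady states.
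\end{lemma}

\begin{proof}
Steady states are the fixed points of $\mathcal K(X)=\mathcal A^{-1}(G+\lambda\mathcal CX-\mathcal B(X,X))$. This map is smooth and compact on $\cV$, because $H^1$ embeds compactly in $L^4$. If $X=\vartheta\mathcal K(X)$ with $0\le\vartheta\le1$, then testing with $T$ and $S$ bounds these two in $H^1$, and testing with $u$ then bounds $u$. So the Leray-Schauder degree \cite{deimling} of $I-\mathcal K$ on a large ball is $1$ along the whole path.

When $F=0$, every steady state has $S=0$. By homotopy invariance, the degree is $1$ on the part of the ball where $\nu<\rho$, and hence $0$ on the part where $\nu>\rho$. A nondegenerate steady state in the latter part has index $\pm1$, so the remainder of that part has degree $\mp1$. We have found three disjoint open sets with nonzero degree, and these degrees are unchanged by a small change in $G$.
\end{proof}

\begin{lemma}\label{alt}\textbf{Steady Alternatives.}
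Fix a basin in which $m_1$ is simple. Let $X_n$ be steady states at levels $s_n\to s$, with $s_n\in[0,1]$, whose parameters satisfy the $\delta_n$-condition with $\delta_n\to0$. Along a subsequence, either $\nabla T_n$ and $\nabla S_n$ both tend to $0$ in $L^2$, or $s=1$ and both tend to $\nabla H$ in $L^2$.
\end{lemma}

\begin{proof}
We drop the index $n$. Taking $\psi=1$ in \eqref{wT} gives $(T,1)=0$. A constant in $S$ only changes the pressure, so in this proof we normalize $S$ by $(S,1)=0$. With $b=T-S$, we have
\begin{equation}\label{three}
\|\nabla T\|^2=\Gamma(T^*-T,T),\qquad\|\nabla S\|^2=(F,S),\qquad\|\nabla b\|^2=(J,b).
\end{equation}
Thus $T$ and $S$ are bounded in $H^1$. Along a subsequence they converge weakly, and their traces converge in $L^2(\Sigma)$.

By \eqref{wu} and \eqref{py}, $\|\nabla u\|^2=\lambda\ip{b_z}\le C\lambda$. Hence for each divergence free $\phi\in C_c^\infty(\Omega)$, equation \eqref{wu} gives
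$$|\ip{b,\phi_3}|\le C_\phi\left(P^{-1}+(1+\|f\|_\infty)\lambda^{-1/2}\right)\to0 .$$
Take $\phi=\xi_ze_i-\xi_{x_i}e_3$, with $\xi\in C_c^\infty(\Omega)$ and $i=1,2$. We find that the limit of $b$ has zero horizontal gradient. Its trace on the connected horizontal set $\Sigma$ is then a constant, which is $0$ by our normalization. The last identity in \eqref{three} now shows that $\|\nabla b\|\to0$.

It follows that the traces of $T$ and $S$ have the same limit $\tau$, and that $\|\nabla T\|^2$ and $\|\nabla S\|^2$ have the same limit $E$. Let $a=(h,\tau)$. By \eqref{three} and \eqref{level},
$$(\Gamma+m_1)a-\Gamma|\tau|^2=E=sm_1a .$$
So $|\tau|^2=\kappa a$, where $\kappa=1+(1-s)m_1/\Gamma\ge1$, and in particular $a\ge0$. If $T_\infty$ is the weak limit of $T$, then \eqref{stek} gives
$$sm_1a=E\ge\|\nabla T_\infty\|^2\ge m_1|\tau|^2=\kappa m_1a .$$
If $a=0$, then $E=0$, which is the first alternative. If $a>0$, then $s=\kappa=1$ and equality holds throughout. In that case $T_\infty=aH$ and $a^2=a$, so that $T_\infty=H$. The convergence is strong because $E=\|\nabla T_\infty\|^2$.
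\end{proof}

\begin{proof}\textbf{(of Theorem \ref{steady})}
Let $\rho=\|\nabla H\|/2$. By Lemma \ref{alt}, if $\delta$ is small, then every steady state at a level in $[0,1]$ has either $\|\nabla T\|+\|\nabla S\|<\eta$ or $\|\nabla S\|>\rho$. Part 1 follows from Lemma \ref{degree}, applied to the path of levels from $0$ to $s$.

For part 2 we only need the rest state to be nondegenerate. For an element of the kernel of $L$, the two scalar equations determine the temperature and the salinity as compact linear functions of $u$. The momentum equation then reads $u=\lambda\mathcal Tu$, where $\mathcal T$ is a compact operator on $V$ that does not depend on $P$ or $\lambda$. This has a nonzero solution only for a discrete set of $\lambda$.
\end{proof}

\subsection{The Fast Variable}
From now on the basin is as in Definition \ref{shallow}, with $\eps\le1$, and the forcing is within distance $1$ of a level in $[0,1]$. Constants $C$ and $c$ are independent of $\eps$, $P$, $R$ and $f$. Functions of $x$ are extended to $\Omega$ independently of $z$. A bar denotes the vertical average, and $\bar u=(\bar v,0)$. Note that $\bar u\in V$. The Poincar\'e inequalities in $z$ and in $x$ give
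\begin{equation}\label{poin}
\|\psi-\psi|_\Sigma\|\le\eps\|\psi_z\|,\qquad\|u-\bar u\|\le\eps\|u_z\|,\qquad\|u\|\le C\|\nabla u\| .
\end{equation}
The Neumann eigenvalues of $\Omega$ are $\mu_j+(k\pi/\eps)^2$. In particular $\|\psi\|\le C\|\nabla\psi\|$ when $\ip\psi=0$. We write
$$D=\lambda^{-1}\|\nabla u\|^2,\qquad D_1=\|\nabla T\|^2+\|\nabla S\|^2 .$$

\begin{lemma}\label{bounds}\textbf{Uniform Bounds.}
There are $C_*$ and $c>0$, depending only on $M$ and $\Gamma$, such that for $P\ge1$ every weak solution satisfies
$$\sup_{[t,t+1]}\cE+\int_t^{t+1}(D+D_1)\le C_*\left(1+\cE(0)e^{-ct}\right)\qquad(t\ge0).$$
\end{lemma}

\begin{proof}
Let $N=\|T\|^2+\|S\|^2$. Testing \eqref{wT} with $T$ and \eqref{wS} with $S$, and using \eqref{poin}, gives $N'+c(N+D_1)\le C$. Let
$$K=\frac{\|u\|^2}{2P\lambda},\qquad Q=K-\ip{z,T-S}+N+1 .$$
Then $K+N/2\le Q\le K+2N+2$ and $K\le CD$. We add the inequality for $N$ to \eqref{ei}, divided by $\lambda$, and use \eqref{py} together with $|\ip{T_z-S_z}|\le\sqrt{2D_1}$. The result is
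$$Q(t)+c\int_{t_0}^t(Q+D+D_1)\le Q(t_0)+C(t-t_0)$$
for all admissible $t_0$ and all $t\ge t_0$. Gronwall's lemma gives $Q(t)\le Q(0)e^{-ct}+C$, and the same inequality then bounds the integral.
\end{proof}

We say that a solution is \emph{$C_0$-bounded} on $[t,t+1]$ if the left side in Lemma \ref{bounds} is at most $C_0$. The next two lemmas are compactness arguments, and they share the following setting.

\begin{definition}\textbf{Limiting Sequence.}
A limiting sequence is a sequence of solutions which are $C_0$-bounded on $[0,1]$, for one fixed $C_0$, and for which there are $\delta_n\to0$ and $s_n\in[0,1]$ such that $\eps_n\le\delta_n$, the $\delta_n$-condition holds, the forcing is within $\delta_n$ of level $s_n$, and $s_n\to s$.
\end{definition}

Time translates of weak solutions are allowed here, since \eqref{ei} will not be used again in these two lemmas. We usually drop the index $n$, and we set
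$$b=T-S-\ip T .$$

\begin{lemma}\label{fast}\textbf{The Buoyancy is Erased.}
Along a limiting sequence, for every $t_0\in(0,1)$,
$$\int_0^1\left(\|b\|^2+|b|^2\right)\to0,\qquad\sup_{[t_0,1]}\|b\|^2+\int_{t_0}^1\|\nabla b\|^2\to0 .$$
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(-1,0)$ with integral $1$, and fix a vector field $\xi\in C_c^\infty(M)^2$. Constants in this proof may depend on $C_0$, $\chi$ and $\xi$. The overturning cell
$$\phi=\left(\eps^{-1}\chi'(z/\eps)\,\xi,\;-\chi(z/\eps)\dv\xi\right)$$
belongs to $V$. Its horizontal part has zero vertical average, and
$$\|\phi\|_\infty+\|\nabla_x\phi\|_\infty\le C\eps^{-1},\qquad\|\nabla\phi\|\le C\eps^{-2}.$$
Let $\beta(t)=\ip{b,\dv\xi}$, which is bounded. Since $\chi(z/\eps)-1$ has zero vertical average,
$$\ip{T-S,\phi_3}=-\beta+O(\eps\|b_z\|).$$

We estimate the other terms of \eqref{wu}. Put $\tilde u=u-\bar u$. The fields $\bar u$, $fe_3\times\bar u$ and $\bar u\cdot\nabla\bar u$ are horizontal and independent of $z$, so they are orthogonal to $\phi$. Therefore \eqref{poin} gives
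\begin{gather*}
|\ip{u,\phi}|\le C\|\nabla u\|,\qquad|\ip{fe_3\times u,\phi}|\le C\|f\|_\infty\|\nabla u\|,\\
|\ip{u\cdot\nabla u,\phi}|=|\ip{\tilde u\cdot\nabla u,\phi}-\ip{\tilde u,\bar u\cdot\nabla\phi}|\le C\|\nabla u\|^2 .
\end{gather*}
Dividing \eqref{wu} by $\lambda=R\eps^{-4}$, we obtain
\begin{equation}\label{beta}
\beta=-\frac1{P\lambda}\frac d{dt}\ip{u,\phi}+r,\qquad|r|\le C\left(\eps\|b_z\|+\frac DP+\frac{1+\eps^2\|f\|_\infty}{\sqrt R}\sqrt D\right).
\end{equation}
Thus $r\to0$ in $L^1(0,1)$.

To obtain strong convergence in time, we test \eqref{beta} with $\beta$ itself. Equations \eqref{wT} and \eqref{wS} with $\psi=\dv\xi$ give
$$|\beta'|\le C\left(\|u\|+\|\nabla b\|+|J|\right).$$
Here $|J|$ is bounded in $L^2(0,1)$ by \eqref{poin}, so that $\|\beta'\|_{L^2(0,1)}\le C\sqrt\lambda$. At the end points of the interval we use $|\ip{u,\phi}|\le C\|u\|/\eps\le C\sqrt{P\lambda}/\eps$. Integration by parts in time yields
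$$\int_0^1\beta^2\le C\int_0^1|r|+\frac C{P\lambda}\left(\frac{\sqrt{P\lambda}}\eps+\int_0^1|\beta'|\,\|\nabla u\|\right)\le C\int_0^1|r|+\frac{C\eps}{\sqrt{PR}}+\frac CP\to0 .$$

The functions $\dv\xi$ are dense among the functions of mean zero in $L^2(M)$, and $\ip b=0$. Hence $\ip{b,h_j}\to0$ in $L^2(0,1)$ for each normalized Neumann eigenfunction $h_j$ of $M$. For any fixed $k$ and small $\eps$,
$$\|b\|^2\le\sum_{j<k}\ip{b,h_j}^2+\mu_k^{-1}\|\nabla b\|^2 .$$
Letting $n\to\infty$ and then $k\to\infty$ gives $\int_0^1\|b\|^2\to0$. The same holds for $|b|$, by \eqref{poin}. Finally,
$$\tfrac12\tfrac d{dt}\|b\|^2+\|\nabla b\|^2=(J,b),$$
and the right side tends to $0$ in $L^1(0,1)$. We integrate this from a time in $(0,t_0)$ at which $\|b\|^2$ does not exceed its average over $(0,t_0)$, and the second claim follows.
\end{proof}

\subsection{The Slow Variable}
The slow variable is the variance $y(t)=\|S(t)\|^2$.

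\begin{lemma}\label{slow}\textbf{Monotonicity in the Limit.}
Along a subsequence of any limiting sequence, $y_n$ converges at every point of $[0,1]$ to a nonincreasing function $y$, and
$$\limsup_{n\to\infty}\,\max_{[0,1]}y_n\le y(0).$$
If $y(1)=y(0)>0$, then $s=1$ and $y(0)=1$.
\end{lemma}

\begin{proof}
Equations \eqref{wT} and \eqref{wS} give two identities in which the velocity does not appear:
\begin{align}
\tfrac12y_n'+\|\nabla S\|^2&=(F,S),\label{id1}\\
\tfrac d{dt}\ip{b,S}+2\ip{\nabla b,\nabla S}&=(J,S)+(F,b).\label{id2}
\end{align}
By \eqref{id1}, $y_n'\le C$ and $y_n$ has uniformly bounded variation. Helly's theorem gives a subsequence that converges pointwise to some $y$.

Let $a_n=\ip{S,h}$ and $\kappa=1+(1-s)\mu_1/\Gamma$. By \eqref{poin}, the surface products below may be replaced by volume products, with an error that tends to $0$ in $L^1(0,1)$. Also $T=S+b+\ip T$ and $\ip S=0$. Using Lemma \ref{fast}, we therefore have in $L^1(0,1)$
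$$(F,S)=s\mu_1a_n+o(1),\qquad(J,S)=\Gamma(\kappa a_n-y_n)+o(1).$$
Integrate \eqref{id2} over any $[t_1,t_2]\subset(0,1]$. By Lemma \ref{fast}, every term other than $(J,S)$ contributes $o(1)$. Since $a_n$ and $y_n$ are bounded, it follows that
\begin{equation}\label{constraint}
a_n\rightharpoonup y/\kappa\qquad\text{weakly in }L^2(0,1).
\end{equation}
For small $\eps$, the Neumann spectrum of $\Omega$ begins with $0,\mu_1,\mu_2$, so
$$\|\nabla S\|^2\ge\mu_1y_n+(\mu_2-\mu_1)\|S-a_nh\|^2 .$$
We insert this and \eqref{constraint} into \eqref{id1}. For $0\le t_1<t_2\le1$,
\begin{multline}\label{lyap}
y(t_2)-y(t_1)+2\mu_1\left(1-\frac s\kappa\right)\int_{t_1}^{t_2}y\\
+2(\mu_2-\mu_1)\limsup_{n\to\infty}\int_{t_1}^{t_2}\|S-a_nh\|^2\le0 .
\end{multline}
Since $s\le1\le\kappa$, the function $y$ is nonincreasing. The bound on $\max y_n$ follows from convergence at the points of a fine partition of $[0,1]$, together with $y_n'\le C$.

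Now suppose that $y(1)=y(0)=\rho^2$ with $\rho>0$. Then $y$ is constant, and \eqref{lyap} forces $s=\kappa=1$ and $\int_0^1\|S-a_nh\|^2\to0$. Hence $|a_n|\to\rho$ in $L^2(0,1)$. Let $\iota_n(t)\in\{-1,1\}$ be the sign of $a_n(t)$. We have shown that
$$\int_0^1\|S-\rho\,\iota_nh\|^2\to0,$$
and \eqref{constraint} says that $\iota_n\rightharpoonup\rho$.

It remains to exclude rapid oscillation of this sign, which could be produced by a flow that keeps exchanging the two sides of the basin. By the second hypothesis of Definition \ref{shallow}, there is $\Phi\in C_c^\infty(\mathbb R)$ for which the two numbers $A_\pm=\ip{\Phi(\pm\rho h)}$ are different. Testing \eqref{wS} with $\Phi'(S)$ gives
$$\tfrac d{dt}\ip{\Phi(S)}=-\ip{\Phi''(S)\nabla S,\nabla S}+(F,\Phi'(S)).$$
So $\ip{\Phi(S)}$ has uniformly bounded variation, and it converges in $L^1(0,1)$ along a subsequence. On the other hand, in $L^1(0,1)$,
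$$\ip{\Phi(S)}=\tfrac12(A_++A_-)+\tfrac12(A_+-A_-)\,\iota_n+o(1).$$
Therefore $\iota_n$ converges strongly. Its limit $\rho$ then has modulus $1$.
\end{proof}

We now restate the last two lemmas for fixed parameters.

\begin{lemma}\label{step}\textbf{One Time Step.}
Given $C_0$ and $\eta_1>0$, there is $\delta>0$ with the following property. Suppose that $\eps\le\delta$, that the $\delta$-condition holds, and that the forcing is within $\delta$ of a level $s\in[0,1]$. If a weak solution is $C_0$-bounded on $[t,t+1]$, then
\begin{enumerate}
\item $y\le y(t)+\eta_1$ on $[t,t+1]$, and $\|b(t+1)\|\le\eta_1$;
\item $y(t+1)\le y(t)-\delta$, provided that $y(t)\ge\eta_1$ and that either $|y(t)-1|\ge\eta_1$ or $s\le1-\eta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\delta_n\to0$. After a translation in time, a subsequence of them is a limiting sequence. A failure of item 1 contradicts Lemma \ref{fast} or Lemma \ref{slow}. A failure of item 2 gives $y(1)\ge y(0)\ge\eta_1$ in the limit, together with $y(0)\ne1$ or $s<1$. This contradicts Lemma \ref{slow}.
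\end{proof}

\begin{proof}\textbf{(of Theorem \ref{main}, parts 1 and 2)}
Apply Lemma \ref{step} with $C_0=C_*(1+B)$ and $\eta_1=\eta^2/100$. By Lemma \ref{bounds}, a solution with $\cE(0)\le B$ is $C_0$-bounded on every unit interval. Any other solution is $C_0$-bounded on all late unit intervals. In particular, every steady state is $C_0$-bounded.

Suppose that $\cE(0)\le B$ and $y(0)\le(1-\eta)^2$. By item 2, the values of $y$ at integer times drop by at least $\delta$ at each step, until one of them is less than $\eta_1$. From then on they never exceed $2\eta_1$. Indeed, a value below $\eta_1$ grows by at most $\eta_1$, and a value in $[\eta_1,2\eta_1]$ decreases. By item 1,
$$\sup_{t\ge0}y\le(1-\eta)^2+\eta_1\le(1-\eta/2)^2,\qquad\limsup_{t\to\infty}y\le3\eta_1,\qquad\limsup_{t\to\infty}\|b\|\le\eta_1 .$$
Taking $\psi=1$ in \eqref{wT} gives $\frac d{dt}\ip T=-\Gamma\ip T+O(\eps\|T_z\|)$, so that $\limsup|\ip T|\le C\eps$. Since $T=S+b+\ip T$, the left side of \eqref{on} is at most $2\sqrt{3\eta_1}+\eta_1+C\eps$. This is less than $\eta$ when $\delta$ is small.

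If $s\le1-\eta$, then item 2 applies whenever $y\ge\eta_1$. The same argument, started at a late time, proves \eqref{on} for every weak solution.

For a steady state $y$ is constant, so item 2 shows that $y<\eta_1$ or $|y-1|<\eta_1$. In the first case \eqref{on} holds, as above. In neither case is $\|S\|=1/2$. We apply Lemma \ref{degree} with $\nu=\|S\|$ and $\rho=1/2$, along the path which runs through the levels from $0$ to $s$ and then goes straight to the given forcing. This gives a steady state that satisfies \eqref{on}.
\end{proof}

\subsection{The Collapsed State}
We first record a form of the linearization principle for weak solutions. Results of this kind go back to Sattinger \cite{sattinger}.

\begin{lemma}\label{lin}\textbf{Linearization.}
Fix all parameters. Let $X_*$ be a steady state such that $L+\omega$ is injective whenever $\operatorname{Re}\omega\ge0$. Then every weak solution starting close enough to $X_*$ in $\cH$ satisfies
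$$\|X(t)-X_*\|_\cH\le Ce^{-ct}\|X(0)-X_*\|_\cH .$$
Moreover, $X_*$ continues smoothly to a steady state with the same property for all nearby forcings.
\end{lemma}

\begin{proof}
Constants in this proof may depend on all the data. The Sobolev inequality gives $\|Y\|_{L^4}^2\le C\|Y\|_\cH^{1/2}\|Y\|_\cV^{3/2}$, so that
\begin{equation}\label{garding}
\operatorname{Re}\ip{LY,Y}\ge c\|Y\|_\cV^2-C\|Y\|_\cH^2 .
\end{equation}
Thus $-L$ generates a compact analytic semigroup on $\cH$, and by hypothesis its norm decays exponentially. Choose $t_1$ such that $\|e^{-tL}\|\le1/4$ for $t\ge t_1$.

Let $Y=X-X_*$. We combine \eqref{ei}, the energy equalities for $T$ and $S$, the equation for $X$ tested with $X_*$, and the equation for $X_*$ tested with $Y$. For admissible $t_0$ this gives
$$\tfrac12\|Y(t)\|_\cH^2+\int_{t_0}^t\ip{LY,Y}\le\tfrac12\|Y(t_0)\|_\cH^2 .$$
By \eqref{garding}, on $[t_0,t_0+t_1+1]$ the norm of $Y$ in $L^\infty(\cH)\cap L^2(\cV)$ is at most $C\|Y(t_0)\|_\cH$. We claim that if $\|Y(t_0)\|_\cH$ is small enough, then
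\begin{equation}\label{halve}
\int_{t_0+t_1}^{t_0+t_1+1}\|Y\|_\cH^2\le\tfrac14\|Y(t_0)\|_\cH^2 .
\end{equation}
If not, take counterexamples with $t_0=0$ and $\alpha_n=\|Y_n(0)\|_\cH\to0$, and put $Z_n=Y_n/\alpha_n$. Then $Z_n'+LZ_n=-\alpha_n\mathcal B(Z_n,Z_n)$, and the right side tends to $0$ in $L^{4/3}(\cV')$. By the Aubin-Lions lemma, a subsequence of $Z_n$ converges in $L^2(\cH)$ to $e^{-tL}Z_0$, where $\|Z_0\|_\cH\le1$. This contradicts the choice of $t_1$. By \eqref{halve}, there is an admissible time in $[t_0+t_1,t_0+t_1+1]$ at which $\|Y\|_\cH\le\frac12\|Y(t_0)\|_\cH$. Iteration gives the exponential decay.

The operators $L+\omega:\cV\to\cV'$ are Fredholm of index zero, hence invertible for $\operatorname{Re}\omega\ge0$. Their inverses are uniformly bounded, by \eqref{garding} for large $|\omega|$ and by continuity for bounded $|\omega|$. The implicit function theorem continues $X_*$ in $\cV$. Since $L$ depends continuously on $X_*$, the operators $L+\omega$ remain invertible.
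\end{proof}

At the rest state, write $(u,b+\sigma,\sigma)$ for a perturbation, so that $b$ is now the perturbation of the buoyancy and $\ip\sigma=0$. The eigenvalue problem is
\begin{align}
\omega P^{-1}\ip{u,\phi}+\ip{fe_3\times u,\phi}+\ip{\nabla u,\nabla\phi}&=\lambda\ip{b,\phi_3},\label{lu}\\
\omega\ip{\sigma,\psi}+\ip{\nabla\sigma,\nabla\psi}&=-\ip{u\cdot\nabla H,\psi},\label{ls}\\
\omega\ip{b,\psi}+\ip{\nabla b,\nabla\psi}+\Gamma(b,\psi)&=-\Gamma(\sigma,\psi).\label{lb}
\end{align}
The next lemma shows that the loop from $u$ to $\sigma$ to $b$ and back to $u$ has a small gain in a shallow basin.

\begin{lemma}\label{gain}\textbf{Feedback Estimate.}
Let $\operatorname{Re}\omega\ge0$, and let $u\in V$ have $\bar u=0$. If $\sigma$ and $b$ solve \eqref{ls} and \eqref{lb}, then
$$\lambda|\ip{w,b}|\le CR\eps\|\nabla u\|^2,$$
where $C$ depends only on $M$ and $\Gamma$. If $u=0$, then $\sigma=b=0$.
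\end{lemma}

\begin{proof}
Let $\Psi=\int_{-\eps}^zv\,dz$. Since $\bar v=0$, it vanishes on all of $\partial\Omega$. We have $v=\Psi_z$, $w=-\dv_x\Psi$ and $\|\Psi\|\le\eps^2\|\nabla u\|$. Integration by parts gives
$$\ip{u\cdot\nabla H,\psi}=\ip{\Psi,\,H_z\nabla_x\psi-\psi_z\nabla_xH}.$$
By \eqref{sep}, $\|\nabla_xH\|_\infty\le C$ and $\|H_z\|_\infty\le C\eps$. Taking $\psi=\sigma$ and then $\psi=\bar\sigma$ in \eqref{ls}, and keeping the real parts, we find
$$\|\nabla\sigma\|\le C\|\Psi\|,\qquad\|\nabla\bar\sigma\|\le C\eps\|\Psi\| .$$
So $|\sigma|\le\|\bar\sigma\|+\eps\|\sigma_z\|\le C\eps\|\Psi\|$. Taking $\psi=b$ in \eqref{lb} gives $\|\nabla b\|+|b|\le C|\sigma|$. These estimates prove the last claim, and they give
$$\lambda|\ip{w,b}|=\lambda|\ip{\Psi,\nabla_xb}|\le C\lambda\eps\|\Psi\|^2\le C\lambda\eps^5\|\nabla u\|^2 .$$
Since $\lambda\eps^5=R\eps$, the proof is complete.
\end{proof}

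\begin{proof}\textbf{(of Theorem \ref{main}, part 3)}
Decrease $\delta$ so that $CR\eps\le1/2$ in Lemma \ref{gain}. Consider a solution of \eqref{lu}--\eqref{lb} with $\operatorname{Re}\omega\ge0$. Take $\phi=\bar u$ in \eqref{lu}. The right side is zero and the Coriolis term is imaginary, so $\bar u=0$. Next take $\phi=u$. This gives $\|\nabla u\|^2\le\frac12\|\nabla u\|^2$, so the solution is trivial.

Lemma \ref{lin} now provides the stable steady state near level $1$. It has $\|S\|\ge1-\eta$, because $\|H\|\to1$ as $\eps\to0$. It is nondegenerate, so Lemma \ref{degree}, with the path used in part 1, gives three steady states.

To find the direction of the flow, differentiate this branch with respect to the level $s$ at $s=1$. Denote the derivative of the velocity by $u$, that of the salinity by $H+\sigma$, and that of $T-S$ by $b-H$. Since $\ip{\nabla H,\nabla\psi}=m_1(h,\psi)$, the functions $\sigma$ and $b$ solve \eqref{ls} and \eqref{lb} with $\omega=0$. The field $u$ solves \eqref{lu} with $\omega=0$ and with $b-H$ in place of $b$. As before $\bar u=0$, and Lemma \ref{gain} gives
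$$\lambda\ip{w,H}=\lambda\ip{w,b}-\|\nabla u\|^2\le-\tfrac12\|\nabla u\|^2 .$$
If $u$ were zero, then $b$ would be zero and $He_3$ would be a gradient, which is false because $\nabla_xH\ne0$. So $\ip{w,H}$ vanishes along the branch at $s=1$ and has a negative derivative there. This completes the proof of Theorem \ref{main}.
\end{proof}

\subsection{Proofs of the Corollaries}
\begin{proof}\textbf{(of Corollary \ref{transport})}
Taking $\psi=h$ in \eqref{wT} and \eqref{wS} gives
$$\tfrac d{dt}\ip{T-S,h}+\ip{T-S,-v\cdot\nabla h}+\mu_1\ip{T-S,h}=(J,h).$$
The first term has zero time average, and the third is eventually $O(\eta)$. By \eqref{level} and \eqref{poin},
$$(J,h)=\Gamma+(1-s)\mu_1+O(\delta+\|T\|+\eps\|T_z\|).$$
Lemma \ref{bounds} controls the time average of $\|T_z\|$, and the first claim follows. The second follows from $|\ip{T-S,v\cdot\nabla h}|\le\|\nabla h\|_\infty\|T-S\|\,\|v\|$ and \eqref{on}.
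\end{proof}

\begin{proof}\textbf{(of Corollary \ref{hyst})}
Let $B\ge2C_*$. By Lemma \ref{bounds} and part 2 of Theorem \ref{main}, after a long time at level $s$ the state has $\cE\le B$ and $\|S\|\le2\eta<1-\eta$. Part 1, at level $1$, applies to every weak solution that starts from this state.
\end{proof}

\section{Examples and the Bifurcation Picture}\label{bif}
\subsection{Examples}
Let $M$ be the sector of the unit disk with opening $\alpha\le\pi/3$. This is a flat version of the sector basins used in ocean modeling, with the pole at the vertex. In polar coordinates, the Neumann eigenfunctions are $J_\nu(\ell r)\cos\nu\theta$, where $J_\nu$ is a Bessel function, $\nu=k\pi/\alpha$ and $J_\nu'(\ell)=0$. For $k=0$ the first positive root is $\ell_0=3.83\ldots$, so that $\ell_0^2<15$. For $k\ge1$ the positive roots satisfy $\ell^2>\nu(\nu+2)\ge15$ \cite[\S15.3]{watson}. Thus $\mu_1=\ell_0^2$ is simple, and $h$ is a positive multiple of $-J_0(\ell_0r)$.

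The function $-J_0(\ell_0r)$ is smooth and increases from $-1$ at the pole to about $0.40$ at the outer edge. Its range is not symmetric, so Definition \ref{shallow} is satisfied. In this example the forcing \eqref{level} depends only on the latitude and is monotone in it.

By \eqref{sep}, Theorem \ref{steady} applies to a cylinder of any depth over any $M$ with $\mu_1$ simple. This includes every box whose base is not a square, in which case \eqref{level} is the usual cosine forcing. The theorem also allows bottom topography, and its proof applies without change to the two dimensional equations with $f=0$.

\subsection{The Bifurcation Picture}
Fix parameters that satisfy \eqref{window}, and let the level vary. For $0\le s\le1-\eta$ there is only the strong regime, in the sense that every solution satisfies \eqref{on}. The strong regime persists through $s=1$, since part 1 of Theorem \ref{main} allows any forcing within $\delta$ of that level. In an interval around $s=1$ it coexists with the stable collapsed state, whose overturning is reversed for $s>1$. The collapsed branch therefore cannot be continued, with $\|S\|$ near $1$, down to $s=1-\eta$. This locates the lower tipping point within $\eta$ of $s=1$.

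\section{Concluding Discussion}\label{dir}
\subsection{Conclusion}
We have shown that the Boussinesq equations with mixed boundary conditions can be bistable through the salt advection feedback, and that their response to the fresh water forcing depends on its history. The proof separates a fast variable, the buoyancy, from a slow one, the variance of the salinity. It does not require the flow to be steady, smooth or uniquely determined by its initial data.

\subsection{Future Directions}
The results have several limits. The Prandtl number must be large, the two diffusivities are equal, there is no wind stress, and the forcing is close to the family \eqref{level}. The neighborhood of level $1$ on which we obtain the collapsed state depends on all of the parameters, and we have not estimated its size. We have shown that the strong regime contains a steady state, but not that its solutions converge to one. We have also not located the upper tipping point, at which the strong regime should be lost as $s$ increases.

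The asymmetry of $h$ is used only in the last step of Lemma \ref{slow}. It would be interesting to remove it, so that part 1 of Theorem \ref{main} would cover a rectangle. Another natural problem is a basin with two hemispheres, where one expects the pole to pole circulations found in \cite{bryan}.

\end{document}
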